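\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathrm{E}}
\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\SP}{\mathsf{SellerP}}
\newcommand{\BP}{\mathsf{BuyerP}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Approximately Efficient Bilateral Trade by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit bilateral trade between a buyer and a seller with independent private types. Deng, Mao, Sivan and Wang proved that letting one of the two agents post a price recovers a constant fraction of the first-best gains-from-trade. We give a short proof of their theorem, with the factor $4$ in place of $10$. The proof rests on a single symmetry: of two independent draws from one distribution, each is the smaller with probability at least one half. It uses no quantiles and no decomposition of the first best, and it applies directly to arbitrary distributions.
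\end{abstract}

\section{Introduction}

A seller owns one item, and a buyer would like to have it. The buyer's value $v \sim F$ and the seller's cost $c \sim G$ are private and independent. A mechanism that trades with probability $x(v,c)$ has \emph{gains-from-trade}
\[
\GFT = \E\big[(v-c) \cdot x(v,c)\big].
\]
This quantity is largest when the item changes hands whenever $v > c$, which gives the \emph{first best}
\[
\FB = \E\big[\max(v-c,\,0)\big].
\]

By the theorem of \citet{MS83}, the first best is in general out of reach for mechanisms that are Bayesian incentive-compatible (BIC), individually rational (IR) and weakly budget balanced (WBB). \citet*{DMSW22} showed that a constant fraction of it is always within reach. The purpose of this note is to give a simpler proof of that fact.

\paragraph{Benchmarks and Pricing Mechanisms}
We allow $F$ and $G$ to be any distributions on $\mathbb{R}$ with $\FB < \infty$. The notation follows \citet{DMSW22}, and the name of a mechanism also stands for its gains-from-trade.
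\begin{itemize}
\item $\SP$: seller pricing. A seller with cost $c$ posts a price $p \geq c$ that maximizes her expected profit $(p-c) \cdot \Pr[v \geq p]$. The buyer accepts if $v \geq p$.
\item $\BP$: buyer pricing. A buyer with value $v$ posts a price $p \leq v$ that maximizes his expected utility $(v-p) \cdot \Pr[c \leq p]$. The seller accepts if $c \leq p$.\footnote{Optimal prices exist in both mechanisms: each objective is nonnegative and upper semicontinuous on its half-line, and it vanishes at infinity because $\FB<\infty$. It does not matter which optimal price is chosen.}
\item $\SB$: the second best, that is, the supremum of $\GFT$ over all BIC, IR and WBB mechanisms.
\end{itemize}
In both pricing mechanisms, each agent acts optimally, nobody trades at a loss, and the buyer pays exactly what the seller receives. They are therefore BIC, IR and WBB, and $0 \leq \SP, \BP \leq \SB$.

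The main theorem of \citet{DMSW22} states that
\[
\FB \leq 2 \cdot \SP + 8 \cdot \BP \leq 10 \cdot \max(\SP,\BP) \leq 10 \cdot \SB,
\]
and their appendix lowers the factor $10$ to $8.23$. Both results follow from the bound we prove.

\begin{theorem}
\label{thm:main}
$\FB \leq 2 \cdot \SP + 2 \cdot \BP \leq 4 \cdot \max(\SP,\BP) \leq 4 \cdot \SB$.
\end{theorem}

\begin{remark}
Our contribution is the proof. The factor $4$ is not new, and smaller factors are known by the arguments discussed next.
\end{remark}

\subsection{Related Work}

Constant approximations were first obtained under assumptions on the distributions \citep{McAfee08,BM16}. \citet{DMSW22} removed these assumptions by iterating a conditional median of $F$ and rearranging a double sum over the resulting intervals. \citet{Fei22} replaced the sums by integrals and reached the factor $3.15$. \citet{Jo26} obtained $\pi$ through a Lagrangian analysis. \citet*{BWZ26} obtained $e$ by randomly contracting the trade region in quantile space and evaluating the resulting profits with an integral identity. For the second best, \citet*{LQRW26} proved that the tight factor is $2$.

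The closest work, and the simplest earlier proof that we know, is the geometric $4$-approximation of \citet{HW25}; see also \citet{Hartline26}. They pass to quantile space and, for each $v$, cut the first best in two at the median of the costs below $v$. One area comparison charges the first piece to a buyer who posts that median. A second one charges the other piece to a seller who doubles her quantile. Like them and \citet{DMSW22}, we bound each mechanism by the payoff of a suboptimal pricing rule, and we build both rules from one of the two distributions. Our rules are in fact randomized relatives of those of \citet{HW25} (Remark~\ref{rem:quantile}). The difference is in the analysis: the quantile function, the cut and both area comparisons are replaced by one use of symmetry.

Writing gains-from-trade as an integral over thresholds is standard and appears, for example, in \citet{Fei22}. Comparing an agent's type with a fresh sample of it is familiar from single-sample mechanisms \citep{DFLLR21,KPV21}. \citet{DMSWW25} study agents who must set prices from samples. In this note the samples are only a device of the analysis.

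\section{Proof of the Approximation}

Let $z_1, z_2, \ldots$ be i.i.d.\ samples from $G$, independent of $(v,c)$. Consider the following way to choose a price. The agent reads the samples in order and stops at the first one that is at most the agent's own type ($v$ or $c$). Then
\begin{itemize}
\item the buyer posts the sample at which he stopped;
\item the seller posts the lowest sample she read before the one at which she stopped.
\end{itemize}
If the required sample does not exist, the agent makes no offer.

Let $I_S = [c,p)$ if the seller's price $p$ is accepted, and let $I_B = [p',v)$ if the buyer's price $p'$ is accepted. Otherwise the corresponding interval is empty. The length of $I_S$ is the seller's profit from her rule, and the length of $I_B$ is the buyer's utility from his.

The seller's rule does not look at $v$, so in expectation it earns no more than her optimal price. The profit from her optimal price is at most $\SP$, since the buyer never accepts at a loss. The same reasoning applies to the buyer's rule. Writing the expected length of a random interval $I$ as $\int \Pr[t \in I] \dd t$, we have
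\[
\SP \geq \int \Pr[t \in I_S] \dd t, \qquad
\BP \geq \int \Pr[t \in I_B] \dd t, \qquad
\FB = \int \Pr[c \leq t < v] \dd t.
\]
Theorem~\ref{thm:main} therefore follows by integrating the next lemma over $t \in \mathbb{R}$.

\begin{lemma}
\label{lem:half}
For every $t$, \ $\Pr[t \in I_S] + \Pr[t \in I_B] \geq \frac{1}{2} \cdot \Pr[c \leq t < v]$.
\end{lemma}

\begin{proof}
Condition on $c \leq t < v$; if this event has probability $0$, there is nothing to prove. Let $z$ be the first sample that is at most $t$, which exists almost surely. Let $m > t$ be the lowest sample before it, with $m = \infty$ if there is none.
\begin{itemize}
\item If $m \leq v$ and $z \leq c$, the seller stops at $z$ and posts $m$. The buyer accepts, and $t \in [c,m) = I_S$.
\item If $m > v$ and $z \geq c$, the buyer stops at $z$ and posts $z$. The seller accepts, and $t \in [z,v) = I_B$.
\end{itemize}
Now $z$ is produced by rejection sampling, so it is a draw from $G$ conditioned on being at most $t$, independent of the samples rejected before it. Thus $z$ and $c$ are i.i.d., and they are independent of $(m,v)$. By symmetry, given any $(m,v)$, each of the events $z \leq c$ and $z \geq c$ has probability at least $\frac12$. Hence, whether $m \leq v$ or $m > v$, the corresponding case above occurs with probability at least $\frac12$.
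\end{proof}

\begin{remark}
The proof needs no densities, no bounded supports and no limiting argument. Atoms only help, since a tie $z = c$ serves both cases.
\end{remark}

\begin{remark}
Lemma~\ref{lem:half} is an equality when $G$ has no atoms. Indeed, $t \in I_S$ means that $c \leq t < v$ and that the seller's price lies in $(t,v]$, which forces the first case. Likewise, $t \in I_B$ means that $c \leq t < v$ and that the buyer's price lies in $[c,t]$, which forces the second. Since $z=c$ has probability $0$, the expected payoffs of the two rules add up to exactly $\FB/2$.
\end{remark}

\begin{remark}
\label{rem:quantile}
The record lows of $z_1, z_2, \ldots$ form a random grid of prices. The seller's rule rounds her cost up to this grid, and the buyer's rule rounds his value down to it. If $G$ is continuous and strictly increasing, the two prices are distributed as $G^{-1}\big(G(c)/\lambda\big)$ and $G^{-1}\big(\lambda \cdot G(v)\big)$ for $\lambda$ uniform on $(0,1)$, with no offer from the seller when $G(c) > \lambda$. Fixing $\lambda = \frac12$ instead gives essentially the prices of \citet{HW25}.
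\end{remark}

\end{document}
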